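# Deterministic counting of perfect matchings at the Dirac threshold and without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic fully polynomial-time approximation scheme (FPTAS) for weighted perfect matchings in graphs of minimum degree at least $n/2-O(1)$, in regular graphs of linear degree, and in their bipartite analogues. Yi's FPTAS required minimum degree $(1/2+\gamma)n$ or a spectral gap, and left the threshold $n/2$ open. We also reduce the $o(n)$ error in the Cuckler–Kahn entropy formula to the optimal $O(\log n)$ for all Dirac graphs. The main tool approximates the hafnian of any real contraction of bounded Frobenius norm within additive error $\varepsilon e^{-n/2}$. The same method gives an FPTAS for Ising models of bounded Frobenius norm, at every temperature and with arbitrary fields.

## 1. Introduction

Hafnians are taken of symmetric matrices of even order $n\ge2$ with zero diagonal. Write $A^M=\prod_{e\in M}A_e$, so that $\operatorname{haf}A=\sum_M A^M$, summed over perfect matchings. The permanent of an $m\times m$ matrix $B$ is the hafnian of its *dilation* $\begin{pmatrix}0&B\\B^{\mathsf T}&0\end{pmatrix}$.

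A matrix is *$\theta$-weighted* if its entries are rational and lie in $\{0\}\cup[\theta,1]$. A *fractional perfect matching* of a graph is a symmetric stochastic matrix supported on its edges. For nonnegative $A$, put
$$h_A=\max_W\sum_e W_e\log(A_e/W_e),$$
where $W$ ranges over the fractional perfect matchings of the support graph and $e$ over its edges.

We write $B^*$ for the doubly stochastic matrix of the form $(B_{ij}r_ic_j)$ with $r_i,c_j>0$. It exists exactly when some doubly stochastic matrix has the same support as $B$, and it is then unique [16]. For symmetric $B$ one may take $r=c$.

An *$\varepsilon$-approximation* is correct within a factor $e^{\pm\varepsilon}$, where $0<\varepsilon<1$. The input length, including $\varepsilon$, is $L$. Constants in $\operatorname{poly}$ and in unsubscripted $O(\cdot)$ are absolute.

### 1.1 Previous results

Jerrum and Sinclair [8] gave a randomized approximation scheme for perfect matchings at minimum degree $n/2$. Randomized schemes are now known for all nonnegative permanents [9] and all graphs [14]. For general nonnegative permanents, deterministic polynomial-time algorithms achieve factors $(1+\varepsilon)^m$ [4] and $e^{o(m)}$ [11].

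The best deterministic approximation scheme for dense inputs that I know of is Yi's [17, Theorem 1.1]. It treats $\theta$-weighted hafnians of minimum degree $(1/2+\gamma)n$, and the analogous permanents, in time $(n/\varepsilon)^{O_{\gamma,\theta}(1)}\operatorname{poly}(L)$. Its extensions to lower degree require both scaled entries $O(1/n)$ and a spectral gap. Yi [17, §5] leaves open the threshold $n/2$, and the weighted version of the result for supports with degree and codegree bounds.

Cuckler and Kahn [3] proved $\log\operatorname{haf}A=h_A-n/2+o(n)$ for unweighted graphs of minimum degree at least $n/2$. Yi improved the error to $O_{\gamma,\theta}(1)$ under a fixed margin $\gamma>0$.

For Ising models, Yi [17, Theorem 1.2] requires zero field, $|J_{uv}|\le\beta/n$ and $\lambda_{\max}(J)\le1-\kappa$. Yin and Zhang [18] give an FPTAS for the zero-field model in the uniqueness regime at every degree. They also give a quasipolynomial algorithm for the monomer–dimer model at fixed activity. Koehler, Lee and Risteski [10] handle arbitrary fields and boundedly many outlying eigenvalues, using randomness.

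### 1.2 New results

All algorithms below are deterministic.

**Theorem 1 (the Dirac threshold).** Fix an integer $k\ge0$ and $0<\theta\le1$.

(a) If $A$ is $\theta$-weighted and its support has minimum degree at least $n/2-k$, then $\operatorname{haf}A$ can be $\varepsilon$-approximated in time $n^{O_{k,\theta}(1)}\varepsilon^{-5}\operatorname{poly}(L)$.

(b) If $B$ is $\theta$-weighted with at least $m/2-k$ nonzero entries in every row and column, then $\operatorname{per}B$ can be $\varepsilon$-approximated in time $m^{O(k+\theta^{-2})}\varepsilon^{-5}\operatorname{poly}(L)$.

(c) In (a), if the support has a perfect matching (as it does when $k=0$), then
$$\log\operatorname{haf}A=h_A-n/2+O_{k,\theta}(\log n).$$

(d) Under Yi's hypotheses, with degrees at least $(1/2+\gamma)n$ or $(1/2+\gamma)m$, the time is $C_{\gamma,\theta}\,\varepsilon^{-5}\operatorname{poly}(L)$. In particular, no exponent depends on $\gamma$ or $\theta$.

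The error in (c) has optimal order, since for $K_{m,m}$ it equals $\frac12\log m+O(1)$.

For any fixed $c>0$, replacing $k$ by $n^c$ in (a) would give an FPTAS for all graphs, by the following standard padding. Given a graph $H$, add sets $U,W$ of size $N$, and join $W$ completely to $U\cup V(H)$. This multiplies the number of perfect matchings by $N!$ and gives minimum degree at least $n/2-|V(H)|/2$.

**Theorem 2 (no spectral gap).**

(a) If $B$ is rational and nonnegative and $\|B^*\|_{\mathrm F}^2\le F$, then $\operatorname{per}B$ can be $\varepsilon$-approximated in time $m^{O(F)}\varepsilon^{-5}\operatorname{poly}(L)$.

(b) Suppose the adjacency matrix of $G$ has a doubly stochastic scaling with entries at most $\beta/n$. Then the hafnian of every $\theta$-weighted matrix with support $G$ can be $\varepsilon$-approximated in time $n^{O_{\beta,\theta}(1)}\varepsilon^{-5}\operatorname{poly}(L)$.

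Part (b) covers every regular graph of degree at least $n/\beta$. It also covers the degree–codegree supports of [17, Corollary 3.6], whose scalings have entries $O(1/n)$ by [17, Appendix A]. So both of the questions above are settled.

These results rest on the following theorem, which allows entries of either sign.

**Theorem 3.** Let $X$ be rational with $\|X\|\le1$ and $\|X\|_{\mathrm F}^2\le F$, where $F\ge1$. Then $|\operatorname{haf}X|\le n^{O(F)}e^{-n/2}$, and $\operatorname{haf}X$ can be computed within additive error $\varepsilon e^{-n/2}$ in time $n^{O(F)}\varepsilon^{-5}\operatorname{poly}(L)$.

More precisely, if $0<\kappa\le1/2$ and $X$ has $s$ eigenvalues of modulus greater than $1-\kappa$, the time is
$$\big(\kappa^{-1}F\log(n/\varepsilon)\big)^{O(F)}\,n^{3s}\,\varepsilon^{-4}\operatorname{poly}(L).\tag{1}$$

**Theorem 4.** Let $J$ be a rational symmetric $n\times n$ matrix with zero diagonal and $\|J\|_{\mathrm F}^2\le F$, where $F\ge1$. For $h\in\mathbb Q^n$, put
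$$Z(J,h)=\sum_{\sigma\in\{\pm1\}^n}e^{\sigma^{\mathsf T}J\sigma/2+h\cdot\sigma}.$$
Then $\log Z(J,h)$ can be computed within $\varepsilon$ in time $n^{O(F)}\varepsilon^{-5}\operatorname{poly}(L)$.

Since $|J_{uv}|\le\beta/n$ implies $\|J\|_{\mathrm F}\le\beta$, this removes both the spectral and the zero-field hypotheses from Yi's Ising algorithm. The implied constants in all four theorems are large, and I have not optimized them.

### 1.3 Method

After scaling, a Dirac graph can have large entries and no spectral gap, but its Frobenius norm stays bounded. We integrate over the few large eigendirections by quadrature. The remainder is a complex spin system with subgaussian spins, which we evaluate by greedy compression. A separate entropy argument bounds the hafnian from below, turning additive error into relative error.

Several ideas are borrowed. Scaling follows [12, 17]. Tractability at bounded rank goes back to Barvinok [2], and the separate treatment of outlying eigenvalues follows [10]. The compression is the greedy form of Maurey's sampling argument [15], which Yin and Zhang [18] recently applied to counting recursions.

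## 2. Integrating a subgaussian spin system

Call a finitely supported complex measure $\mu$ on $\mathbb C$ *$K$-subgaussian* if
$$\int e^{\operatorname{Re}(tu)}\,d|\mu|(u)\le e^{K^2|t|^2/2}\qquad(t\in\mathbb C).$$
In particular, its total variation is at most $1$. Fix $K=61$ and $\tau=1/(32K^2)$. For now we count arithmetic and elementary-function operations. Precision is treated at the end of §3.

**Lemma 5.** Let $\mu_1,\dots,\mu_n$ be $K$-subgaussian with at most $\ell$ atoms each. Let $E$ be real symmetric with $\|E\|\le\tau$, and put $\Delta=\|E\|_{\mathrm F}^2+\sum_v|E_{vv}|$. Then
$$I=\int e^{u^{\mathsf T}Eu/2}\,d\mu_1(u_1)\cdots d\mu_n(u_n)$$
satisfies $|I|\le e^{O(\Delta)}$. It can be computed within $\varepsilon$ in $e^{O(\Delta)}\varepsilon^{-4}\operatorname{poly}(n,\ell)$ operations.

*Proof.* **Normalization.** Let $d=|E_{vv}|$, and let $g$ have independent standard Gaussian real and imaginary parts. Since $e^{d|u|^2/2}=\mathbb E e^{\sqrt d\operatorname{Re}(gu)}$,
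$$\int e^{\operatorname{Re}(tu)}|e^{E_{vv}u^2/2}|\,d|\mu_v|\le\mathbb E e^{K^2|t+\sqrt d\,g|^2/2}\le\frac{e^{K^2|t|^2}}{1-2K^2d}.$$
Thus $(1-2K^2d)e^{E_{vv}u^2/2}\mu_v$ is $\sqrt2K$-subgaussian. Absorb the diagonal into the measures in this way, which changes $I$ by a known factor $e^{-O(\Delta)}$. Then divide all atoms by $\sqrt2K$ and rescale $E$ accordingly.

We may now assume that the measures are $1$-subgaussian, that $E$ has zero diagonal, that $\|E\|\le1/8$, and that $f:=\|E\|_{\mathrm F}^2=O(\Delta)$.

**A potential.** The form $q(u)=u^{\mathsf T}Eu/2$ is affine in each coordinate. Therefore replacing $|\mu_v|$ by a centered complex Gaussian, with independent real and imaginary parts of variance at least $1$, can only increase an integral of $|e^q|$ or $|e^{2q}|$. Call this *Gaussian domination*.

For $x\in\mathbb C^j$, let $\Psi(x)=\mathbb E|e^{q(x,g)}|$, where $g\in\mathbb C^{n-j}$ has independent centered Gaussian real and imaginary parts of variance $3$. Gaussian domination gives
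$$\int\Psi(x,u)\,d|\mu_{j+1}|(u)\le\Psi(x).\tag{2}$$

Write $q(x,u)=q(x,0)+h(x)\cdot u+q(0,u)$, and let $E_j$ be the trailing $(n-j)\times(n-j)$ block of $E$. In real coordinates, $2\operatorname{Re}q(0,u)$ has matrix $S=E_j\oplus(-E_j)$. The linear form $\operatorname{Re}(h(x)\cdot u)$ is given by a vector $\tilde h$ of norm $\|h(x)\|$. Hence
$$\Psi(x)=|e^{q(x,0)}|\det(\mathrm{Id}-9E_j^2)^{-1/2}\exp\Big(\tfrac12\tilde h^{\mathsf T}(\tfrac13\mathrm{Id}-S)^{-1}\tilde h\Big)\ge|e^{q(x,0)}|\,e^{\|h(x)\|^2}.\tag{3}$$
By (2) and (3), $|I|\le\Psi(\varnothing)\le e^{9f}$.

**A Markov chain.** A state at level $j$ is either a sequence $x=(x_1,\dots,x_j)$ of atoms or a dead state $\dagger$. In the space $\mathcal H_j=L^2(|\mu_{j+1}|\otimes\dots\otimes|\mu_n|)$, define $\phi_\dagger=0$ and
$$\phi_x(u)=\frac{e^{q(x,0)+h(x)\cdot u}}{\Psi(x)}\prod_{v\le j}\frac{\mu_v(x_v)}{|\mu_v(x_v)|}.$$
Subgaussianity and (3) give $\|\phi_x\|\le1$. By Cauchy–Schwarz and Gaussian domination, the functional
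$$T_j\phi=\int\phi(u)e^{q(0,u)}\,d\mu_{j+1}\cdots d\mu_n$$
has norm at most $\det(\mathrm{Id}-4E_j^2)^{-1/4}\le e^{2f}$.

From $x$, move to $y=(x,u)$ with probability $P(x,y)=|\mu_{j+1}(u)|\Psi(y)/\Psi(x)$. By (2) these probabilities sum to at most $1$. Send the remaining probability to $\dagger$, which is absorbing. With $\bar\phi_x=\sum_yP(x,y)\phi_y$, the definitions give
$$T_j\phi_x=T_{j+1}\bar\phi_x,\qquad I=\Psi(\varnothing)\,T_0\phi_\varnothing.\tag{4}$$

**Derandomization.** Maintain $N$ states $x^1,\dots,x^N$, all initially empty. To advance one level, choose successors $y^1,\dots,y^N$ in turn. Put
$$R_a=\sum_{b\le a}(\phi_{y^b}-\bar\phi_{x^b}).$$
If $y^a$ were drawn from $P(x^a,\cdot)$, we would have $\mathbb E\|R_a\|^2\le\|R_{a-1}\|^2+1$. Choose $y^a$ among the at most $\ell+1$ successors to minimize $\|R_a\|^2$ up to additive error $1$. Then $\|R_N\|^2\le2N$.

By (4), the average $N^{-1}\sum_aT_j\phi_{x^a}$ changes by at most $e^{2f}\sqrt{2/N}$ per level. At level $n$ it is an explicit number, and we output its product with $\Psi(\varnothing)$. The error is at most $ne^{11f}\sqrt{2/N}$, so we take $N=\lceil2n^2e^{22f}\varepsilon^{-2}\rceil$.

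The choices require $O(nN^2\ell^2)$ inner products $\langle\phi_y,\phi_{y'}\rangle$. Each factors into at most $n$ sums of at most $\ell$ terms. ∎

## 3. Proof of Theorem 3

For $\xi\in\mathbb C$, define a functional on entire functions by
$$\mathcal L_\xi f=e^{(1-|\xi|^2)/2}\big(\xi f(-\bar\xi)+f'(-\bar\xi)\big).$$

**Lemma 6.** For every $\xi\in\mathbb C$ and $\ell\ge1$, there is an explicit $K$-subgaussian measure that agrees with $\mathcal L_\xi$ on polynomials of degree at most $\ell$. It has at most $2\ell+1$ atoms, all of modulus $20(1+|\xi|)$.

*Proof.* Write $\xi=a\omega$ with $a\ge0$ and $|\omega|=1$, and put $R=20(1+a)$. Then
$$\mathcal L_\xi u^j=e^{(1-a^2)/2}\,\omega\,\bar\omega^{\,j}c_j,\qquad c_0=a,\quad c_j=a(-a)^j+j(-a)^{j-1}\ \ (j\ge1).$$
Put $\rho(\vartheta)=a+2\sum_{j=1}^\ell c_jR^{-j}\cos j\vartheta$. For each multiple $\vartheta\in[0,2\pi)$ of $2\pi/(2\ell+1)$, place mass $\omega e^{(1-a^2)/2}\rho(\vartheta)/(2\ell+1)$ at $\bar\omega Re^{i\vartheta}$. Orthogonality of characters shows that this measure $\mu$ has the required moments.

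Since $R-a\ge19(1+a)$,
$$|\rho-a|\le\frac{2a^2}{R-a}+\frac{2R}{(R-a)^2}\le\frac{1+a}9.$$
If $a\ge1/8$, then $\rho\ge0$ and the total variation of $\mu$ is $ae^{(1-a^2)/2}$. If $a<1/8$, it is at most $e^{1/2}/4$. In both cases it is at most $e^{-z^2/2}$, where $z=|a-1|$.

If $a\notin[1/2,2]$, then $R\le60z$, so
$$\int e^{\operatorname{Re}(tu)}d|\mu|\le e^{-z^2/2+60z|t|}\le e^{60^2|t|^2/2}.$$
If $a\in[1/2,2]$, then $R\le60$, and the normalization of $|\mu|$ has mean of modulus $|1-a^2|/a\le3z$. Hoeffding's lemma bounds the integral by
$$e^{-z^2/2+3z|t|+60^2|t|^2/2}\le e^{(9+60^2)|t|^2/2}.\qquad∎$$

For $\xi\in\mathbb C^n$, put $Z_E(\xi)=\sum_ME^M\prod_{v\notin V(M)}\xi_v$, summed over all matchings of $K_n$.

**Lemma 7.** Let $E,\Delta$ be as in Lemma 5, and suppose $E\xi=0$. Then
$$I(\xi)=e^{(n-\|\xi\|^2)/2}Z_E(\xi)$$
satisfies $|I(\xi)|\le e^{O(\Delta)}$. It can be computed within $\varepsilon$ in $e^{O(\Delta)}\varepsilon^{-4}\operatorname{poly}(n,\|\xi\|,\log(1/\varepsilon))$ operations.

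*Proof.* Put $q(u)=u^{\mathsf T}Eu/2$. Since $E$ is real, $E\bar\xi=0$, and so $q(z)=q(z-\bar\xi)$. Therefore
$$Z_E(\xi)=\partial_{z_1}\cdots\partial_{z_n}e^{\xi\cdot z+q(z-\bar\xi)}\big|_{z=0},\qquad I(\xi)=(\mathcal L_{\xi_1}\otimes\dots\otimes\mathcal L_{\xi_n})\,e^q.\tag{5}$$

Replace each functional by its measure from Lemma 6, supported on a circle of radius $R_v$. The product measure sends each monomial $u^\alpha$ to a number of modulus at most $\prod_vR_v^{\alpha_v}$. So does the product functional, as one sees by taking $\ell$ large. The two agree on $q^j$ for $2j\le\ell$.

With $Q=\frac12\sum_{u,v}|E_{uv}|R_uR_v\le\operatorname{poly}(n,\|\xi\|)$, the replacement error is thus at most
$$2\sum_{j>\ell/2}Q^j/j!\le2^{1-\ell/2}e^{2Q}.$$
Lemma 5 with $\ell=O(Q+\log(2/\varepsilon))$ gives the algorithm. Letting $\ell\to\infty$ gives the bound. ∎

We use the $p$-point Gauss–Hermite rule $\gamma_p$. It is a symmetric probability measure on $\mathbb R$ whose atoms satisfy $x^2\le4p$, and
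$$\int x^{2j}\,d\gamma_p\le(2j-1)!!,\quad\text{with equality for }j<p.\tag{6}$$
Indeed, $\gamma_p$ is the spectral measure of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{p-1}$. Its moments count the weighted Dyck paths of height less than $p$, while the Gaussian moments count all of them. From (6),
$$\int e^{(1-\kappa)x^2/2}d\gamma_p\le\kappa^{-1/2},\qquad\int e^{x^2/2}d\gamma_n\le e^2\sqrt n.\tag{7}$$
The second inequality follows from the first with $\kappa=1/n$, using $x^2\le4n$.

**Proof of Theorem 3.** We may assume $F\le n$. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $X$ of modulus greater than $\tau$, in decreasing order of modulus, with real orthonormal eigenvectors $e_j$. Then $r\le F/\tau^2$. Put
$$E=X-\sum_{j\le r}\lambda_je_je_j^{\mathsf T},\qquad\xi(x)=\sum_{j\le r}\sqrt{\lambda_j}\,x_je_j\quad(x\in\mathbb C^r),$$
where the square roots may be imaginary. Then $\|E\|\le\tau$, $E\xi(x)=0$ and $\|\xi(x)\|^2=\sum_j|\lambda_j||x_j|^2$. Since $X$ has zero diagonal, $\sum_v|E_{vv}|\le r$, so $\Delta=O(F)$.

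Let $P(x)=e^{n/2}Z_E(\xi(x))$, a polynomial of degree at most $n$. Expand $\operatorname{haf}X$ according to the edges taken from $E$, and apply Wick's formula to the other edges. Together with Lemma 7, this gives
$$e^{n/2}\operatorname{haf}X=\mathbb E\,P(g),\qquad|P(x)|\le e^{O(F)}\exp\Big(\tfrac12\sum_j|\lambda_j||x_j|^2\Big),\tag{8}$$
where $g$ is a standard real Gaussian vector. The rule $\gamma_n^{\otimes r}$ integrates $P$ exactly. So (7) gives $e^{n/2}|\operatorname{haf}X|\le n^{O(F)}$.

For the algorithm, use the rule $\gamma=\gamma_n^{\otimes s}\otimes\gamma_p^{\otimes(r-s)}$. Let $c_\alpha$ be the coefficient of $x^{2\alpha}$ in $P$. Apply Cauchy's estimate to (8) at radii $|x_j|^2=2\alpha_j/|\lambda_j|$, and use $(2a-1)!!\le\sqrt2(2a/e)^a$. This gives
$$|c_\alpha|\,\mathbb E g^{2\alpha}\le e^{O(F)}\prod_j|\lambda_j|^{\alpha_j}.$$
By (6), only terms with $\alpha_j\ge p$ for some $j>s$ contribute to the quadrature error. That error is therefore at most
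$$e^{O(F)}\,n^s\,r\,\kappa^{-r}(1-\kappa)^p,$$
which is at most $\varepsilon/2$ for some $p=O(\kappa^{-1}F\log(n/(\kappa\varepsilon)))$.

There are at most $n^sp^r$ nodes. At each, $P(x)=e^{\|\xi(x)\|^2/2}I(\xi(x))$. By (7),
$$\int e^{\|\xi(x)\|^2/2}d\gamma\le W:=(e^2\sqrt n)^s\kappa^{-r/2}.$$
It suffices to compute each $I(\xi(x))$ within $\varepsilon/(2W)$ by Lemma 7. This gives (1). For the simpler time bound, take $\kappa=1/2$, so that $s\le4F$, and use $z^a\le a^ae^z$ with $z=\log(n/\varepsilon)$.

**Precision.** Spectral data of rational symmetric matrices, and Gauss–Hermite nodes and weights, can be computed to $b$ bits in time polynomial in $b$ and the input size. All atoms above have modulus $\operatorname{poly}(n,p)$.

Fix a sufficiently large $b=\operatorname{poly}(L,p)$. In the second formula of (5), we may replace any $\xi_v$ of modulus $O(2^{-b})$ by zero. We may also discard atoms of mass $O(2^{-b})$. These changes preserve subgaussianity and alter the integral by at most $2^{-b}e^{\operatorname{poly}(n,p)}$. Afterwards, all magnitudes and inverse denominators are at most $2^{\operatorname{poly}(b)}$.

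The states in Lemma 5 are lists of atom indices, and the greedy comparisons tolerate constant error. Rounding errors therefore do not propagate between levels, and $\operatorname{poly}(b)$ bits per operation suffice. This cost is absorbed in (1). ∎

## 4. A lower bound for hafnians

For permanents, van der Waerden's inequality gives the lower bound we need. For hafnians we prove the following substitute. It allows unmatched vertices, as parity requires.

**Proposition 8.** Let $D$ be a fractional perfect matching of $G$, and let $F=\|D\|_{\mathrm F}^2$. There are numbers $0\le y_e\le D_e$ with $\sum_e(D_e-y_e)=O(F)$ such that, for all positive edge weights $w$,
$$\log\sum_{M\text{ a matching of }G}w^M\ \ge\ \sum_ey_e\log\frac{w_e}{y_e}-\frac n2-O(F\log n).$$

The proof adds one vertex at a time. Before each step it maximizes entropy subject to the edge marginals $y$, which makes the unmatched vertices nearly independent.

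### 4.1 Adding one vertex

A *monomer–dimer law* on the matchings of a graph is a law $\Pr(M)\propto w^M$, or a limit of such laws. Let $N$ be the set of unmatched vertices, and put $p_u=\Pr(u\in N)$. We use the known bound (compare [1])
$$\sum_z|\operatorname{Cov}(1_{u\in N},1_{z\in N})|\le2p_u.\tag{9}$$

To prove it, we may assume $\Pr(M)\propto w^M$. Take independent samples $M,M'$, with $M'$ conditioned to miss $u$. For $z\ne u$, the difference $\Pr(z\in N\mid u\in N)-p_z$ is the probability that only $M$ covers $z$, minus the probability that only $M'$ does. In both events $z$ is an end of a path in $M\triangle M'$. Exchanging the matchings along this path preserves probability and swaps the two events, unless the other end is $u$. For each pair $(M,M')$, this exception occurs for at most one $z$. Hence the differences have absolute sum at most $1$, which gives (9).

For $\Lambda=a_0+\sum_{u\in N}a_u$ with nonnegative coefficients, (9) implies
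$$\mathbb E[\Lambda\mid u\in N]\le\mathbb E\Lambda+2\max_{z\ne0}a_z,\qquad\operatorname{Var}\Lambda\le2\sum_{z\ne0}p_za_z^2.\tag{10}$$
Reweighting a monomer–dimer law by $e^{-t\Lambda}$ gives another such law.

**Lemma 9.** Take a monomer–dimer law, a vertex set $U$, a number $T>0$, and numbers $0<y_u\le p_u/4$ for $u\in U$. Suppose that
$$\sum_{u\in U}y_u^2/p_u\le T,\qquad b:=1-\sum_{u\in U}y_u\ge\eta:=e^{-1/(256T)}.$$
Then, for all $w_u>0$,
$$\mathbb E\log\Big(1+\sum_{u\in U\cap N}w_u\Big)\ge\sum_{u\in U}y_u\log\frac{w_up_u}{y_u}-b\log b-528T.$$

*Proof.* Adjoin to $U$ an index $0$ that always lies in $N$, with $y_0=b$ and $p_0=w_0=1$. Now $\sum_uy_u=1$. Put
$$a_u=y_u/p_u,\qquad\varphi_u=\log(w_u/a_u),\qquad\psi_u(s)=\min(\varphi_u-s,0),$$
$$\Lambda_s=\sum_{u\in U\cap N}a_ue^{\psi_u(s)},\qquad\Gamma(s)=\mathbb E\log\Lambda_s-\sum_uy_u\psi_u(s).$$
The lemma asserts that $\Gamma(s)\ge-528T$ for $s\ge\max_u\varphi_u$.

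The mean $\mathbb E\Lambda_s=\sum_uy_ue^{\psi_u(s)}$ decreases continuously from $1$ to $0$. Choose $s_0$ where it equals $1/2$. For $s\ge s_0$, (10) gives $\mathbb E[\Lambda_s\mid u\in N]\le1$. So by Jensen's inequality, except at finitely many $s\ge s_0$,
$$\Gamma'(s)=\sum_{u:\varphi_u>s}y_u\big(\mathbb E[\Lambda_s^{-1}\mid u\in N]-1\big)\ge0.$$
It suffices to bound $\Gamma(s_0)$. Write $\Lambda=\Lambda_{s_0}$ and $\psi_u=\psi_u(s_0)$. By (10), $\operatorname{Var}\Lambda\le2T$.

We first bound the lower tail of $\Lambda$. Form $\Lambda'$ by deleting the terms with $u\ne0$ whose coefficient exceeds $4T$. Their total mean is at most $1/4$, so $\mathbb E\Lambda'\ge1/4$. Let $m(t)$ be the mean of $\Lambda'$ after reweighting by $e^{-t\Lambda'}$. Its derivative is minus the reweighted variance, so (10) gives $m'(t)\ge-8Tm(t)$. Thus
$$\log\mathbb Ee^{-t\Lambda'}=-\int_0^tm\le-\frac{1-e^{-8Tt}}{32T}.$$
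Markov's inequality at $t=1/(8T)$ gives
$$\Pr(\Lambda\le1/8)\le e^{-(1-2/e)/(64T)}\le\eta.$$

For $x>0$ we have $\log x\ge(x-1)-2(x-1)^2+1_{x<1/4}\log x$. Apply this to $x=2\Lambda$, which has mean $1$ and is always at least $\eta e^{\psi_0}$:
$$\mathbb E\log(2\Lambda)\ge-16T+\eta(\log\eta+\psi_0).$$

Let $y'$ be $y$ with $y_0$ decreased by $\eta$. It is nonnegative and has sum $1-\eta$. Hence
$$\sum_uy'_u(\psi_u+\log2)\le\sum_uy'_u(2e^{\psi_u}-1)\le\eta.$$
The last two displays give $\Gamma(s_0)\ge-16T-\eta(2+\log(1/\eta))$. Finally, apply $(2+z)e^{-z}\le2/z$ with $z=1/(256T)$. ∎

### 4.2 Proof of Proposition 8

**Choice of order and marginals.** Put $f_v=\sum_uD_{uv}^2\in[1/n,1]$, so that $\sum_vf_v=F$. Give the vertices independent uniform labels $t_v\in[0,1]$, and order them by decreasing label. Define
$$P_{uv}=\sum_{z\ge v}D_{uz},\qquad\eta_v=e^{-t_v/(512f_v)},\qquad T_v=\frac{2f_v}{t_v}1_{t_v\ge f_v}.$$
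For $u<v$, put $y_{uv}=(1-\eta_v)D_{uv}$ if
$$P_{uv}\ge t_v/2,\qquad D_{uv}\le t_v/8,\qquad t_v\ge f_v,\tag{11}$$
and put $y_{uv}=0$ otherwise.

Given $t_v=t$, the variable $P_{uv}$ dominates $\sum_zD_{uz}\zeta_z$, where the $\zeta_z$ are independent Bernoulli$(t)$ variables. A Chernoff bound using $e^{-x}\le1-x+x^2/2$ for $x\geq0$ gives
$$\Pr(P_{uv}<t/2\mid t_v=t)\le e^{-t/(8f_u)}.$$
So the three conditions in (11) fail with probabilities at most $8f_u$, $8D_{uv}$ and $f_v$. Also $\mathbb E\eta_v\le512f_v$. Therefore
$$\mathbb E\sum_e(D_e-y_e)\le529F,\qquad\mathbb E\sum_vT_v=2\sum_vf_v\log(1/f_v)\le2F\log n.$$
By Markov's inequality, we can fix labels for which both sums are at most three times these bounds. Number the vertices $1,\dots,n$ in this order.

**Induction.** For $u<v$, put $p_{uv}=1-\sum_{z<v}y_{uz}$, so that $p_{uv}\ge P_{uv}$. Put $b_v=1-\sum_{u<v}y_{uv}$, so that $b_v\ge\eta_v$. Define $H_0=0$ and
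$$H_v=H_{v-1}+\sum_{u<v}y_{uv}\log\frac{p_{uv}}{y_{uv}}-b_v\log b_v-528T_v.$$
Let $G_v$ be the support graph of $y$ on $\{1,\dots,v\}$, and let $Z_v(w)=\sum_Mw^M$ over its matchings. We claim that for all positive $w$,
$$\log Z_v(w)\ge\sum_{e\in G_v}y_e\log w_e+H_v.\tag{12}$$

This is trivial for $v=0$. Assume it for $v-1$, so that the function $\Phi(z)=\log Z_{v-1}(e^z)-y\cdot z$ is at least $H_{v-1}$. Let $z$ minimize $\Phi(z)+\lambda\|z\|^2$, where $\lambda>0$. Then $\lambda\|z\|^2\le\Phi(0)-H_{v-1}$, so $\nabla\Phi(z)=-2\lambda z$ tends to $0$ as $\lambda\to0$.

The monomer–dimer law with weights $e^z$ has edge marginals $y+\nabla\Phi(z)$ and entropy $\Phi(z)-z\cdot\nabla\Phi(z)\ge H_{v-1}$. A subsequential limit is a monomer–dimer law $\nu$ on $G_{v-1}$ with marginals $y$ and entropy at least $H_{v-1}$. Under $\nu$, vertex $u$ is unmatched with probability $p_{uv}$.

Let $U=\{u<v:y_{uv}>0\}$. Then $Z_v(w)=\sum_Mw^M(1+\sum_{u\in U\cap N}w_{uv})$, summed over matchings of $G_{v-1}$. The Gibbs variational inequality gives
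$$\log Z_v(w)\ge H_{v-1}+\sum_{e\in G_{v-1}}y_e\log w_e+\mathbb E_\nu\log\Big(1+\sum_{u\in U\cap N}w_{uv}\Big).$$
If $U$ is empty, (12) follows at once. Otherwise (11) verifies the hypotheses of Lemma 9 with $T=T_v$, and that lemma gives (12).

**Summation.** For fixed $u$, the numbers $p_{uv}$ with $v>u$ start at $b_u$ and decrease in steps $y_{uv}$ to some $q\in[0,1]$. Hence
$$\sum_{v>u}y_{uv}\log p_{uv}\ge\int_q^{b_u}\log p\,dp\ge b_u\log b_u-\sum_{v>u}y_{uv}.$$
Summing over $u$ gives $H_n\ge-\sum_ey_e\log y_e-n/2-528\sum_vT_v$. Now (12) with $v=n$ proves the proposition. ∎

**Corollary 10.** Let $A$ be $\theta$-weighted with support $G$, and let $D,F$ be as in Proposition 8. Suppose every non-perfect matching of $G$ has an augmenting path with at most $\ell$ vertices. Then
$$\log\operatorname{haf}A\ge\sum_eD_e\log(A_e/D_e)-n/2-O(\ell F\log(n/\theta)).$$

*Proof.* Let $m_j$ be the total $A$-weight of the matchings that miss $2j$ vertices. Augmenting along a short path multiplies the weight by at least $\theta^\ell$, and it can be undone if the path is known. Thus, as in [8], $m_j\le Qm_{j-1}$ with $Q=((n+1)/\theta)^\ell$. For $w=2QA$ it follows that
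$$\sum_Mw^M\le2(2Q)^{n/2}\operatorname{haf}A.$$

Apply Proposition 8, noting that $\sum_ey_e=n/2-O(F)$ and $F\ge1$. It remains to observe that
$$\sum_ey_e\log\frac{A_e}{y_e}\ge\sum_eD_e\log\frac{A_e}{D_e}-\sum_e(D_e-y_e)\log\frac1{D_e}.$$
In the last sum, edges with $D_e\ge n^{-2}$ contribute $O(F\log n)$, and the other edges contribute $O(\log n)$. ∎

## 5. Scaling

An exact scaling need not exist at the Dirac threshold, so we use an approximate one.

**Lemma 11.** Let $A$ be rational and nonnegative with $\operatorname{haf}A>0$. In time $\operatorname{poly}(L)$ one can find positive rationals $r_v$ such that $X=(A_{uv}r_ur_v)$ has all row sums in $[1-n^{-4},1]$. Moreover:

(a) $X\ge(1-n^{-3})D$ entrywise for some fractional perfect matching $D$.

(b) $\sum_eD_e\log(A_e/D_e)\le h_A\le-\sum_v\log r_v\le\sum_eD_e\log(A_e/D_e)+n^{-2}$.

(c) If $A^*$ exists, then $\|X-A^*\|_{\mathrm F}\le2/n$.

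*Proof.* Put $\delta=n^{-4}/3$, and start with equal factors of polynomial bit length for which all $X_e\le1$. While some row sum exceeds $1+\delta$ or is below $1-\delta$, respectively divide or multiply the corresponding $r_v$ by $1+\delta/2$.

Each step decreases the potential $\sum_eX_e-\sum_v\log r_v$ by at least $\delta^2/8$. The potential starts at most $\operatorname{poly}(L)$. For any perfect matching $M$ of the support, it is at least
$$\sum_{e\in M}(X_e-\log X_e+\log A_e)\ge-\operatorname{poly}(L).$$
So the number of steps and all bit lengths are polynomial. At the end, divide every $r_v$ by $1+\delta$.

(a) Write $X(S,T)=\sum_{u\in S,v\in T}X_{uv}$. If $|S|+|T|>n$, then
$$X(S,T)\ge|S|+|T|-n-n^{-3}\ge(1-n^{-3})(|S|+|T|-n).$$
By the max-flow min-cut theorem, $X/(1-n^{-3})$ dominates a doubly stochastic matrix. Average that matrix with its transpose.

(b) For every fractional perfect matching $W$,
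$$\sum_eW_e\log\frac{A_e}{W_e}+\sum_v\log r_v=\sum_eW_e\log\frac{X_e}{W_e}\le\sum_e(X_e-W_e)\le0.\tag{13}$$
For $W=D$, the sum $\sum_eW_e\log(X_e/W_e)$ is at least $\frac n2\log(1-n^{-3})\ge-n^{-2}$.

(c) Applying (13) to the exact scaling shows that $A^*$ attains $h_A$. By (b) and (13), $\sum_eA_e^*\log(A^*_e/X_e)\le n^{-2}$. Now use $\sum_eX_e\le\sum_eA^*_e$ and the inequality $a\log(a/x)-a+x\ge(a-x)^2/2$ for $a,x\in(0,1]$. ∎

The next lemma is the reason that no degree margin is needed.

**Lemma 12.** Let $B$ be a $\theta$-weighted $m\times m$ matrix with at least $m/2-k$ nonzero entries in each row and column. If $Y=(B_{ij}r_ic_j)$, with $r_i,c_j>0$, has all row and column sums in $[1-1/m,1]$, then
$$\|Y\|_{\mathrm F}^2\le2k+(1+1/\theta)^2.$$

*Proof.* Put $d=\lceil m/2\rceil-k$. If $d\le0$, then $\|Y\|_{\mathrm F}^2\le m\le2k$. Otherwise let $S$ index the $d$ smallest $r_i$, with sum $\rho$. Let $T$ index the $d$ smallest $c_j$, with sum $\chi$. Every row and column has at least $d$ nonzero entries and sum at most $1$. Therefore $r_i\le1/(\theta\chi)$ and $c_j\le1/(\theta\rho)$ for all $i,j$.

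The rows in $S$ contribute at most $\sum_{i\in S}\max_jY_{ij}\le1/\theta$ to $\|Y\|_{\mathrm F}^2$. The same holds for the columns in $T$. The remaining block has total mass
$$Y(S^c,T^c)=Y(S^c,[m])-Y([m],T)+Y(S,T)\le(m-d)-(d-1)+\rho\chi\le2k+1+\rho\chi.$$
Its entries are at most $\min\{1,(\theta^2\rho\chi)^{-1}\}$, so it contributes at most $2k+1+\theta^{-2}$. ∎

**Lemma 13.** Let $D$ be an $n\times n$ doubly stochastic matrix with entries at most $1/d$. Suppose that $Y_{ij}=D_{ij}w_{ij}e^{\varphi_i-\psi_j}$ is also doubly stochastic, where $w_{ij}\in[\theta,1]$. Then $Y_{ij}\le(2/\theta)^{O(n/d)}/d$.

*Proof.* Place row $i$ at $\varphi_i$ and column $j$ at $\psi_j$ on the real line. Divide the line into bins of length $\lambda=\log(2/\theta)$, with no point on a boundary. Call a pair $ij$ *long* if $|\varphi_i-\psi_j|\ge\lambda$.

Since $Y-D$ has zero row and column sums, at every boundary $s$ we have
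$$\sum_{\psi_j<s<\varphi_i}(Y_{ij}-D_{ij})+\sum_{\varphi_i<s<\psi_j}(D_{ij}-Y_{ij})=0.$$
Long pairs contribute at least $D_{ij}/2$ to this equation, and other pairs at least $-D_{ij}$. Suppose the two bins adjacent to $s$ contain $N$ and $N'$ points. The pairs that cross $s$ and are not long have $D$-mass at most $NN'/d$. Hence the long pairs crossing $s$ have $D$-mass at most $2NN'/d$.

Now suppose three consecutive bins contain $N_-,N,N_+$ points, fewer than $d/4$ in total. Each point of the middle bin has $D$-mass at least $3/4$ on pairs leaving the three bins, and these pairs are long. So
$$3N/4\le2N(N_-+N_+)/d\le N/2.$$
Thus $N=0$, and no pair with $D_{ij}>0$ crosses a boundary of the middle bin.

At most $8n/d$ disjoint triples of bins contain $d/4$ or more points. Hence $|\varphi_i-\psi_j|=O(\lambda n/d)$ whenever $D_{ij}>0$. ∎

## 6. Short augmenting paths

We use the following part of the Gallai–Edmonds theorem [13]. Let $S_H$ be the set of vertices of a graph $H$ that are missed by some maximum matching. Then every maximum matching pairs all but one vertex of each component of $H[S_H]$ within that component.

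**Lemma 14.** Suppose $G$ has a perfect matching, and let $M$ be a non-perfect matching.

(a) If $G$ has minimum degree at least $n/2-k$, then $M$ has an augmenting path with at most $4k+6$ vertices.

(b) If $G$ has a fractional perfect matching $D$ with entries at most $\beta/n$, then $M$ has an augmenting path with $O_\beta(1)$ vertices.

*Proof.* (a) Let $a=v_0,v_1,\dots,v_{2\ell+1}=b$ be a shortest augmenting path, and suppose $\ell\ge2$. Then all neighbors of $a$ are matched. Let $S$ be the set of their partners. The set $S$, the neighborhood of $b$, and $\{v_{2i}:2\le i\le\ell-1\}$ are pairwise disjoint, because any intersection gives a shorter augmenting path. Thus $n\ge2(n/2-k)+\ell-2$, so $\ell\le2k+2$.

(b) Fix an unmatched vertex $a$. Since $G$ has a perfect matching, some augmenting path starts at $a$. Suppose the shortest one is longer than a sufficiently large constant depending on $\beta$. In particular, $n$ is large. All indices used below are bounded in terms of $\beta$.

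Let $S_j$ be the set of vertices reachable from $a$ by an alternating path of even length at most $2j$. If $R$ is such a path to $u$, then:

$(*)$ every neighbor of $u$ outside $R$ is matched to a vertex of $S_{j+1}$.

**Claim 1.** *For $j\ge1$ and $f(j)=(2j+1)^2$, we have $S_j\ne S_{f(j)}$.*

Suppose both sets equal $S$. For each $u\in S$, fix a path $R_u$ witnessing $u\in S_j$. Call a vertex of $S$ a *base* if it is $a$ or its partner lies outside $S$. Let $b(u)$ be the first vertex of the longest final segment of $R_u$ contained in $S$. All vertices at even positions of $R_u$ lie in $S$, so $b(u)$ is a base. If $u$ is itself a base, then $b(u)=u$.

Let $u,u'\in S$ be adjacent. Let $H$ be the graph induced by the union of the paths $R_z$ over $z\in S\cap(R_u\cup R_{u'})$. It has at most $2f(j)$ vertices, and $M$ matches all of them except $a$ within $H$. So $S_H$ is the set of vertices reachable from $a$ by even alternating paths in $H$. Consequently
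$$S\cap(R_u\cup R_{u'})\subseteq S_H\subseteq S.$$
Thus $b(u)$ and $b(u')$ lie in the same component of $H[S_H]$, and neither is matched within it. By Gallai–Edmonds, $b(u)=b(u')$.

It follows that each component of $G[S]$ has exactly one base, and therefore has odd order. Let $T$ be the set of vertices outside $S$ with a neighbor $u\in S$. Each vertex of $T$ is matched to a base other than $a$: either it lies on $R_u$, or $(*)$ applies. So $G-T$ has more than $|T|$ odd components. This contradicts the existence of a perfect matching.

**Claim 2.** *Put $d=n/\beta$. If $1\le j<J$ and $|S_{J+1}\setminus S_{j-1}|\le d/4$, then $t:=|S_J\setminus S_j|\le4(2j+1)\beta$.*

Let $\pi$ exchange partners in $M$ and fix the unmatched vertices. The matrix $Q_{uv}=D_{u,\pi(v)}$ is doubly stochastic with entries at most $1/d$. By $(*)$, a vertex of $S_i$ sends $Q$-weight at most $(2i+1)/d$ outside $S_{i+1}$. Therefore, since $n$ is large,
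$$Q(S_j^c,S_j)\ge t\Big(1-\frac{2J+1}d-\frac14\Big)\ge\frac t2,$$
$$Q(S_j,S_j^c)\le\frac{(2j+1)n}d+|S_j\setminus S_{j-1}|\frac td\le(2j+1)\beta+\frac t4.$$
The two left sides are equal because $Q$ is doubly stochastic. This proves the claim.

Given $j$, obtain $J$ from $j$ by iterating $f$ more than $4(2j+1)\beta$ times. The two claims then force $|S_{J+1}\setminus S_{j-1}|>d/4$. Start with $j=1$ and repeatedly replace $j$ by $J+2$. After $\lceil4\beta\rceil$ rounds we have found more than $n$ vertices, a contradiction. ∎

## 7. Proofs of Theorems 1 and 2

For a permanent, let $A$ be the dilation of $B$, so that $n=2m$. Test for a perfect matching in polynomial time [5], and return $0$ if there is none. Otherwise compute $X$ by Lemma 11. Then $\|X\|\le1$, and
$$\operatorname{haf}X=\operatorname{haf}A\prod_vr_v,\qquad\log\operatorname{haf}X=\log\operatorname{haf}A-h_A+O(1).\tag{14}$$
If $\operatorname{haf}X\ge\lambda e^{-n/2}$ with $0<\lambda\le1$, then Theorem 3 with accuracy $\varepsilon\lambda/2$ gives an $\varepsilon$-approximation. It remains to bound $\|X\|_{\mathrm F}$ and $\lambda$.

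**The Frobenius norm.** In Theorem 1, Lemma 12 applied to $A$ or to $B$ gives $\|X\|_{\mathrm F}^2=O(k+\theta^{-2})$. In Theorem 2(a), Lemma 11(c) gives $\|X\|_{\mathrm F}^2=O(F)$.

In Theorem 2(b), $A^*$ exists because $A$ has the same support as the scaled adjacency matrix. Lemma 13, applied to these two doubly stochastic matrices, shows that $A^*$ has entries $O_{\beta,\theta}(1/n)$. So Lemma 11(c) gives $\|X\|_{\mathrm F}=O_{\beta,\theta}(1)$.

In every case, the matrix $D$ of Lemma 11(a) satisfies $\|D\|_{\mathrm F}\le2\|X\|_{\mathrm F}$.

**Permanents.** Here $D$ is the dilation of a doubly stochastic matrix. Such a matrix has permanent at least $m!/m^m\ge e^{-m}$ by the theorem of Egorychev and Falikman [6, 7]. By Lemma 11(a), we may take $\lambda=1/2$. This proves Theorems 1(b) and 2(a).

**Hafnians.** Lemma 14, Corollary 10 and Lemma 11(b) give $\lambda=n^{-C}$, where $C$ depends only on $(k,\theta)$ or on $(\beta,\theta)$. This proves Theorems 1(a) and 2(b). Combined with (14) and the upper bound in Theorem 3, it also proves Theorem 1(c).

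**A fixed margin.** For Theorem 1(d) we use two results of Yi, valid for large $n$ under the margin $\gamma$:

- $A^*$ exists, and all but at most two of its eigenvalues have modulus at most $1-\kappa_0$, for some $\kappa_0=\kappa_0(\gamma,\theta)>0$ [17, §3.2].
- In the hafnian case, $\log\operatorname{haf}A=h_A-n/2+O_{\gamma,\theta}(1)$ [17, Corollary 1.5].

By Lemma 11(c) and Weyl's inequality, (1) applies for large $n$ with $\kappa=\kappa_0/2$ and $s\le2$. By (14), or by the permanent bound above, $\lambda$ may be taken constant. The first factor in (1) is then at most $C_{\gamma,\theta}\,n/\varepsilon$. Bounded $n$ is handled by enumeration. ∎

## 8. Proof of Theorem 4

If $F>n$, enumerate all spin configurations. Otherwise write $J=J_++J_-+E$, where $J_+$ and $J_-$ are the spectral parts with eigenvalues above $\tau$ and below $-\tau$. Their ranks and trace norms are $O(F)$. Put $J'=J_-+E$. Since $J$ has zero diagonal, $\sum_v|E_{vv}|$ and $\sum_v|J'_{vv}|$ are both $O(F)$.

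By (6), for every complex $t$,
$$\Big|\int e^{tx}d\gamma_p(x)-e^{t^2/2}\Big|\le\sum_{j\ge p}\frac{(|t|^2/2)^j}{j!}\le2^{-p}e^{|t|^2}.$$
Apply this along each eigenvector $e_j$ of $J_\pm$, with $t=\sqrt{\lambda_j}\,(e_j\cdot u)$. For $u\in[-2,2]^n$ we have $|t|^2\le4n\sqrt F$. So for some $p=O(n\sqrt F+\log(1/\varepsilon))$, the following approximations hold uniformly on this cube, with relative error at most $\varepsilon/10$:

- $e^{u^{\mathsf T}J_+u/2}$ is approximated by a convex combination of $p^{O(F)}$ functions $e^{z\cdot u}$ with $z$ real.
- $e^{u^{\mathsf T}J_-u/2}$ is approximated by a real-valued convex combination of $p^{O(F)}$ functions $e^{iz\cdot u}$ with $z$ real.

The first approximation reduces the problem to relative approximations of $p^{O(F)}$ values $Z(J',h')$ with $h'$ real.

Fix one such $h'$. Let $H(a)$ be the entropy of a $\pm1$ variable with mean $a$. Since $J'\preceq\tau\,\mathrm{Id}$ and $H''\le-1$, the function
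$$a\mapsto\tfrac12a^{\mathsf T}J'a+h'\cdot a+\sum_vH(a_v)$$
is strongly concave on $[-1,1]^n$. The ellipsoid method computes its maximizer to $b$ bits in time polynomial in $b$ and the input size. The maximizer satisfies $a_v=\tanh g_v$, where $g=h'+J'a$.

Take independent spins $\sigma_v$ with means $a_v$, and put $u=\sigma-a$. Expanding the quadratic form gives
$$Z(J',h')=e^{-a^{\mathsf T}J'a/2}\prod_v(2\cosh g_v)\cdot\mathbb Ee^{u^{\mathsf T}J'u/2}.$$
By Jensen's inequality, the expectation is at least $\exp(-\frac12\sum_v|J'_{vv}|)\ge e^{-O(F)}$. So it suffices to compute it within additive error $\varepsilon e^{-O(F)}$, up to a small relative error.

The second approximation reduces this to computing $p^{O(F)}$ integrals $\mathbb E[e^{iz\cdot u}e^{u^{\mathsf T}Eu/2}]$. Let $\mu_v$ be the law of $u_v$ multiplied by the phase $e^{iz_vu_v}$. Then $|\mu_v|$ is a centered probability measure on an interval of length $2$. By Hoeffding's lemma, $\mu_v$ is $1$-subgaussian, so Lemma 5 applies with $\Delta=O(F)$.

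Precision is handled as in §3, with the positive prefactors stored by their logarithms. The total time is
$$p^{O(F)}e^{O(F)}\varepsilon^{-4}\operatorname{poly}(L)\le n^{O(F)}\varepsilon^{-5}\operatorname{poly}(L).\qquad∎$$
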